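# Skein categories and factorization homology beyond rigidity and beyond degree zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Haïoun proved that the skein category of a tensor ideal in a ribbon category computes factorization homology of surfaces. We strengthen this in two ways. First, we give a skein description of factorization homology for every balanced braided linear category, small or presentable, with no assumption of duals or projectives. Second, we lift the theorem for tensor ideals to derived categories. Both results follow from a descent theorem for spaces of graphs.

## 1. Introduction

Throughout, $k$ is a field and a *surface* is the interior of a compact oriented smooth surface. We write $\widehat{\mathcal C}$ for the category of linear presheaves on a linear category $\mathcal C$. We write $D(\mathcal C)$ for the derived ∞-category of dg presheaves on a linear or dg category.

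### Known results

Cooke [Co] proved that the skein category of a ribbon category $\mathcal A$ is the factorization homology $\int_\Sigma\mathcal A$. Brown and Haïoun [BH] proved that
$$\int_\Sigma\widehat{\mathcal I}\simeq\widehat{\mathrm{SkCat}}_{\mathcal I}(\Sigma)$$
for every tensor ideal $\mathcal I$ in a ribbon category. This covers the presentable balanced categories that have enough compact projectives, all of them dualizable, and whose balancing is ribbon.

Cooke's theorem has since been extended to enriched ribbon categories [KKMP] and to surfaces with defects [CJR]. Bai [Ba] gave axioms for the derived skein theory of a ribbon category, with the blob complex [MW] as a model. He showed that the resulting derived skein categories satisfy excision, and hence compute factorization homology. This is the derived statement for $\mathcal I=\mathcal A$.

All these results require duals. A one-dimensional skein construction without duals appears in [AGH, Appendix A]. The problem of understanding $\int_\Sigma\mathcal E$ for possibly non-rigid categories of vertex algebra modules is raised in [MüW].

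### New results

Following Joyal and Street [JS], call a ribbon graph in $\Sigma\times[0,1]$ *progressive* if all its strands run strictly upward. Such graphs can be coloured by any balanced braided category $\mathcal A$.

In §3 we build a connective dg category $\mathrm{dSk}^{\uparrow}_{\mathcal A}(\Sigma)$ from chains on spaces of progressive graphs. The morphisms of $\mathrm{Sk}^{\uparrow}_{\mathcal A}(\Sigma):=H_0\,\mathrm{dSk}^{\uparrow}_{\mathcal A}(\Sigma)$ are linear combinations of progressive graphs, modulo progressive isotopy and local relations. If $\mathcal A$ is ribbon, the same construction with all ribbon graphs gives $\mathrm{dSk}_{\mathcal A}(\Sigma)$. Its $H_0$ is the usual skein category $\mathrm{Sk}_{\mathcal A}(\Sigma)$.

**Theorem A (no duals).** *Let $\mathcal A$ be any small $k$-linear balanced braided category. The factorization homology $\int_\Sigma\mathcal A$ is*

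1. *$\mathrm{dSk}^{\uparrow}_{\mathcal A}(\Sigma)$ when computed in connective dg categories;*
2. *$\mathrm{Sk}^{\uparrow}_{\mathcal A}(\Sigma)$ when computed in linear categories.*

*The equivalences are natural for embeddings and compatible with disjoint unions. If $\mathcal A$ is ribbon, the same holds with the arrows omitted.*

**Theorem B (all presentable coefficients).** *Let $\mathcal E$ be any presentable $k$-linear balanced braided category whose tensor product preserves colimits in each variable. Choose a small dense full monoidal subcategory $\mathcal A\subset\mathcal E$; one always exists. Let $\Sigma$ be connected, and let $\mathcal A\to\mathrm{Sk}^\uparrow_{\mathcal A}(\Sigma)$ be the functor given by a disc. Then*
$$\int_\Sigma\mathcal E\simeq\Big\{N\in\widehat{\mathrm{Sk}^\uparrow_{\mathcal A}(\Sigma)}\ :\ N|_{\mathcal A}\cong\mathrm{Hom}_{\mathcal E}(-,E)\text{ for some }E\in\mathcal E\Big\}.$$
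*If $\mathcal A$ is ribbon, the arrow may be omitted.*

For example, let $\mathcal A$ be an abelian ribbon category, possibly without projectives. Then $\int_\Sigma\mathrm{Ind}\,\mathcal A$ consists of the presheaves on the usual skein category that are left exact on one disc.

Now let $\mathcal I$ be a tensor ideal in a small ribbon category $\mathcal A$, that is, a full subcategory closed under retracts and under tensoring with $\mathcal A$. An object of $\mathrm{dSk}_{\mathcal A}(\Sigma)$ is *admissible* if its labels lie in $\mathcal I$ and it has a point on every component of $\Sigma$. Let $\mathrm{dSk}_{\mathcal I}(\Sigma)$ be the full subcategory of admissible objects. By [BH, §2.1], morphisms in $\mathrm{SkCat}_{\mathcal I}(\Sigma)$ are ordinary relative skein modules, so
$$H_0\,\mathrm{dSk}_{\mathcal I}(\Sigma)\simeq\mathrm{SkCat}_{\mathcal I}(\Sigma).$$

**Theorem C (derived Brown–Haïoun theorem).** *The category $D(\mathcal I)$ inherits from $D(\mathcal A)$ the structure of a disc algebra in stable presentable $k$-linear ∞-categories, and*
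$$\int_\Sigma D(\mathcal I)\simeq D\big(\mathrm{dSk}_{\mathcal I}(\Sigma)\big),$$
*compatibly with disjoint unions. An embedding $\kappa:\Sigma\to\Sigma'$ acts by the bimodule $(X,Y)\mapsto\mathrm{dSk}_{\mathcal A}(\Sigma')(Y,\kappa X)$.*

Our proof also gives the underived statement, which is the theorem of [BH]. For the ideal of projectives in a non-semisimple finite ribbon category, the unit of $D(\mathcal I)$ is not compact. So Theorem C concerns coefficients that are not of the form $D(\mathcal A')$ with $\mathcal A'$ ribbon.

**Theorem D (higher homology).** *Let $k$ be algebraically closed, let $\mathcal A$ be a finite ribbon tensor category, and let $\mathcal I$ be its ideal of projectives.*

1. *If $\Sigma$ has no closed component, then $\mathrm{dSk}_{\mathcal I}(\Sigma)$ has no higher homology. Hence $\int_\Sigma D(\mathcal I)\simeq D(\mathrm{SkCat}_{\mathcal I}(\Sigma))$.*
2. *The vanishing can fail on closed surfaces. Let $\operatorname{char}k=p$ and $\mathcal A=\mathrm{Rep}(\alpha_p)$. For all $P,P'\in\mathcal I$ and all $i\ge0$,*
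$$H_i\,\mathrm{dSk}_{\mathcal I}(S^2)(P,P')\cong\mathrm{Hom}_{\mathcal A}(P,P').$$

The last sentence of Theorem A is the counterpart, in our model, of the results of Cooke and Bai. The progressive case of Theorem A and Theorems B–D are, to my knowledge, new. I do not treat arbitrary homotopy-coherent braided dg categories, and I do not compare the model with the blob complex.

The bar construction below is modelled on May's, and is close in spirit to [MW]. Cutting at regular values comes from the theory of cobordism categories [GMTW]. The descent theorem is inspired by the Seifert–van Kampen theorems of [HA, Appendix A].

## 2. Background

Colimits in ∞-categories are homotopy colimits. We use the following standard facts.

**(F1) Enriched categories** (see [GH]). Let $\mathrm{dgCat}$ be the ∞-category of small connective dg categories up to quasi-equivalence. We present its objects by categories enriched in simplicial vector spaces. The functors $H_0$, $D$ and $\widehat{(-)}$ are symmetric monoidal and preserve colimits, as does the functor $\mathrm{Cat}_\infty\to\mathrm{dgCat}$ taking chains on mapping spaces. The colimit of a simplicial diagram in $\mathrm{dgCat}$ with constant set of objects is computed on Hom complexes.

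**(F2) Segal spaces** [Re]. Let $\mathrm{ac}$ be the colimit-preserving functor from simplicial spaces to $\mathrm{Cat}_\infty$ with $\mathrm{ac}(\Delta^n)=[n]$. If $N$ is a Segal space, every object of $\mathrm{ac}(N)$ comes from $N_0$. The mapping spaces are the homotopy fibres of $N_1\to N_0\times N_0$.

**(F3) Open covers** [HA, §A.3].

- (a) The singular simplices that lie in some member of an open cover form a weakly equivalent subcomplex of the singular complex.
- (b) Let $(Y_i)$ be a diagram of open subsets of $Y$ indexed by a poset. If each poset $\{i:y\in Y_i\}$ is nonempty and downward directed, then $\operatorname{colim}Y_i\simeq Y$.

**(F4) Factorization homology** [AF]. A *multidisc* is a finite disjoint union of open discs. A *disc algebra* $\mathcal B$ is a symmetric monoidal functor on the ∞-category of multidiscs and oriented embeddings. Its factorization homology $\int_\Sigma\mathcal B$ is the colimit of $\mathcal B$ weighted by $\mathrm{Emb}(-,\Sigma)$. It is symmetric monoidal in $\Sigma$ and satisfies excision. Disc algebras in linear categories are balanced braided categories [SW].

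**Lemma 2.1.** *Let $\mathcal U$ be a poset of multidiscs in $\Sigma$. Suppose that, for every finite subset of $\Sigma$, the members containing it form a nonempty downward directed poset. Then $\operatorname{colim}_{U\in\mathcal U}\mathcal B(U)\simeq\int_\Sigma\mathcal B$.*

*Proof.* The space of embeddings of $n$ discs in $U$ is naturally equivalent to the space of ordered configurations of $n$ points of $U$ with oriented frames. So (F3b) gives $\operatorname{colim}_U\mathrm{Emb}(-,U)\simeq\mathrm{Emb}(-,\Sigma)$. Weighted colimits preserve colimits of weights. ∎

The poset of all multidiscs satisfies the hypothesis. So does the poset $\mathcal U_{\rm cvx}$ of finite disjoint unions of strongly convex open sets for a Riemannian metric. The latter is closed under pairwise intersection.

To prove that an inclusion $Y'\subset Y$ is a weak equivalence, we take a family $K\to Y$, with $K$ a closed ball and $\partial K$ mapping to $Y'$. We deform it into $Y'$ while keeping $\partial K$ in $Y'$.

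## 3. Derived skein categories

We treat two cases together. In the *ribbon case* $\mathcal A$ is ribbon. In the *progressive case* it is only balanced braided. In §§3–5, $\mathrm{dSk}$ and $\mathrm{Sk}$ refer to either case.

### 3.1 Diagrams

A *marking* of a surface $S$ is a finite set of points, each with a tangent direction, a sign, and a label in $\mathrm{Ob}\,\mathcal A$. Markings form a disjoint union of manifolds, $\mathrm{Mark}(S)$.

A *strand* in a 3-manifold is a smooth oriented curve with a field of normal directions and a label in $\mathrm{Ob}\,\mathcal A$. Strands induce a marking on any cooriented surface transverse to them. In $S\times\mathbb R$ we coorient the levels upward and write $h$ for the height.

Let $\mathbb D$ be the open unit disc and let $Q=\overline{\mathbb D}\times[-1,1]$. A *type* is a pair $c=(X,Y)$ of markings of $\mathbb D$. Its *cone* $C(c)\subset\mathbb R^3$ consists of the origin and the rays through the points of $X\times\{-1\}$ and $Y\times\{1\}$. The rays carry the dilation-invariant decorations that induce $X$ and $Y$.

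A *diagram* in an oriented 3-manifold $M$ consists of a compact set $\Gamma\subset M$ and finitely many *boxes*. These are oriented smooth embeddings $e:Q\to\operatorname{int}M$ with disjoint images. We require:

- away from the vertices $e(0)$, the graph $\Gamma$ is a disjoint union of strands, meeting $\partial M$ transversely and exactly in its endpoints;
- for each box, $e^{-1}(\Gamma)=C(c_e)\cap Q$, with decorations, for some type $c_e$.

In the progressive case, $M$ is a surface times an interval and all signs are positive. We also require that $dh>0$ along the oriented strands, and that each box has the form $e(x,z)=(f(x),\alpha z+\beta)$ with $\alpha>0$.

Spaces of diagrams carry the $C^\infty$ topology on the boxes and on the unparametrized strands outside them. Labels and the types $c_e$ are discrete. The *support* of a diagram is the union of its graph and its boxes.

A *cut* of a diagram in $S\times[a,b]$ is a height whose level misses the boxes and is transverse to the strands. For $t_0<\dots<t_p$, let $Z(S;t_0,\dots,t_p)$ be the space of diagrams in $S\times[t_0,t_p]$ for which every $t_i$ is a cut.

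*Shrinking* by $\rho\in(0,1]$ keeps the graph and replaces each box $e$ by $e(\rho\,\cdot)$. It is continuous and preserves types and cuts. As $\rho\to0$, the support decreases to the graph.

**Lemma 3.1.**

1. *The boundary map $Z(S;a,b)\to\mathrm{Mark}(S)^2$ is a Serre fibration.*
2. *Fix germs of transverse strands at the two ends. The diagrams that agree with them to infinite order form a weakly equivalent subspace of the corresponding fibre.*
3. *The inclusion of $Z(S;t_0,\dots,t_p)$ in*
$$Z(S;t_0,t_1)\times_{\mathrm{Mark}(S)}\cdots\times_{\mathrm{Mark}(S)}Z(S;t_{p-1},t_p)$$
*is a weak equivalence.*

*Proof.* Given a compact family, choose $\varepsilon>0$ so that, within $\varepsilon$ of each level $t_i$ concerned, every member has no boxes and is the trace of a path $m(t)$ in $\mathrm{Mark}(S)$. Let $\psi$ be a cutoff function with values in $[0,1]$, supported in that range and equal to $1$ near $t_i$.

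(1) By parametrized isotopy extension [Pa], a homotopy of the boundary markings is induced by level-preserving diffeomorphisms supported within $\varepsilon$ of the ends. Apply them to the family.

(2) Let $m_0$ be the prescribed path. For small $\varepsilon$, all the paths lie in one convex chart. Use the homotopy $m+u\psi\cdot(m_0-m)$, for $0\le u\le1$.

(3) A point of the fibre product is a diagram that may have corners at the heights $t_i$. Replace $m(t)$ by $m\big(t-u\psi(t)(t-t_i)\big)$. Smooth paths stay smooth, and at $u=1$ the path is constant near $t_i$. ∎

### 3.2 The bar construction

Let $O(c)$ be the space of diagrams in $\mathbb R^3$, now with unbounded graph, that agree with $C(c)$ outside $\operatorname{int}Q$ and whose boxes lie in $Q$.

An element of $O(c_e)$ can be *substituted* into a box $e$ of any diagram: transport its part in $Q$ by $e$, and discard $e$. The new strands are smooth, because both pieces agree with the cone to infinite order where they meet. Substitution is continuous and strictly associative. Its units are the cones $C(c)$ with the single box $\mathrm{id}_Q$.

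Let $V=(V(c))_c$ be a collection of simplicial vector spaces, and let $Z$ be a space of diagrams. Define a simplicial vector space by
$$Z[V]_m=\bigoplus_{\sigma:\Delta^m\to Z}\ \bigotimes_{e\text{ a box of }\sigma}V(c_e)_m .$$
If $V$ is constant, this is the singular complex of $Z$ with coefficients in a local system. In general it is the diagonal of a simplicial diagram of such complexes. Hence:

> **(∗)** If $Z'\subset Z$ is a weak equivalence, then so is $Z'[V]\to Z[V]$.

Substitution makes $(FV)(c)=O(c)[V]$ a monad. If $Z$ is closed under substitution, it also gives a right action $Z[FV]\to Z[V]$.

For each marking $X$ of $\mathbb D$, fix a path to a marking on the real axis whose directions point right. Let $[X]$ be the ordered tensor product of the labels, dualized at negative points. Put
$$A(X,Y)=\mathrm{Hom}_{\mathcal A}([X],[Y]).$$
A box labelled by an element of $A(c_e)$ stands for a coupon joined to the marked points along the fixed paths.

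We use the graphical calculus of [RT] in the ribbon case, and that of [JS, Chapter 4] in the progressive case. It evaluates a labelled diagram in $\mathbb D\times[-1,1]$ from $X$ to $Y$ to an element of $A(X,Y)$. The evaluation is multilinear in the labels, invariant under deformation, and compatible with stacking and substitution. Shrinking slightly and evaluating therefore makes $A$ an $F$-algebra.

For $Z$ closed under substitution, define
$$\mathrm{Bar}(Z)=\operatorname{diag}\big([q]\mapsto Z[F^qA]\big).$$
Its $H_0$ is the coequalizer of $H_0Z[FA]\rightrightarrows H_0Z[A]$. This is the span of deformation classes of labelled diagrams, modulo multilinearity and the relation that the contents of a box may be replaced by their evaluation.

In the ribbon case, take $Z$ to be all diagrams in a 3-manifold $M$ with a given boundary marking. Then $\mathrm{Bar}(Z)$ is functorial for oriented diffeomorphisms, and its $H_0$ is the usual relative skein module of $M$.

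### 3.3 The categories

Let $\mathcal T(\Sigma)$ be the following topologically enriched category. Its objects are the markings of $\Sigma$. A morphism $X\to Y$ is a length $\ell\ge0$ together with a diagram in $\Sigma\times\mathbb R$. The diagram equals $X\times(-\infty,0]$ below height $0$, equals $Y\times[\ell,\infty)$ above height $\ell$, and has its boxes strictly in between. Composition is concatenation.

The morphisms of any fixed positive length form a homotopy equivalent subspace: first increase $\ell$, then rescale. By Lemma 3.1(2), that subspace is weakly equivalent to the space of all diagrams from $X$ to $Y$ in $\Sigma\times[0,1]$.

**Definition.** The category $\mathrm{dSk}(\Sigma)$ has the markings of $\Sigma$ as objects, and
$$\mathrm{dSk}(\Sigma)(X,Y)=\mathrm{Bar}\big(\mathcal T(\Sigma)(X,Y)\big).$$
Concatenation commutes with substitution and gives the composition. We put $\mathrm{Sk}=H_0\,\mathrm{dSk}$. Both constructions are strictly functorial for oriented embeddings.

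**Lemma 3.2.**

1. *There is a natural equivalence $\mathrm{dSk}(\Sigma\sqcup\Sigma')\to\mathrm{dSk}(\Sigma)\otimes\mathrm{dSk}(\Sigma')$.*
2. *For a multidisc $U$, the functor $\mathrm{dSk}(U)\to\mathrm{Sk}(U)$ is an equivalence.*
3. *On multidiscs, $\mathrm{Sk}$ is the disc algebra corresponding to $\mathcal A$.*

*Proof.* (1) The morphisms of $\mathcal T(\Sigma\sqcup\Sigma')$ are the pairs of morphisms of equal length. These form a homotopy equivalent subspace of all pairs. Apply (∗) and the identity $(Z\times Z')[V]=Z[V]\otimes Z'[V]$.

(2) The empty case is clear, so by (1) we may take $U=\mathbb D$. Let $c=(X,Y)$, and let $O^\circ(c)\subset O(c)$ consist of the diagrams whose boxes lie in $\operatorname{int}Q$. Shrinking shows that this inclusion is a homotopy equivalence.

The space $O^\circ(c)$ is also the space of diagrams in $\mathbb D\times[-1,1]$ that agree with $C(c)$ to infinite order at the ends. So Lemma 3.1(2) connects $O(c)$ to $\mathcal T(\mathbb D)(X,Y)$ by weak equivalences that commute with substitution. By (∗),
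$$\mathrm{dSk}(\mathbb D)(X,Y)\simeq\operatorname{diag}\big(F^{\bullet+1}A\big)(c)\simeq A(X,Y).$$
The last equivalence comes from the extra degeneracy.

(3) A smooth isotopy of embeddings $\kappa_u$ acts on a marking $X$ by the trace of $u\mapsto\kappa_uX$. This is natural for a diagram $\delta:X\to Y$. Indeed, stack the trace of $X$ over $[0,u]$, then $\kappa_u\delta$, then the trace of $Y$ over $[u,1]$, and let $u$ vary. Traces respect concatenation and homotopy of isotopies.

Thus $\mathrm{Sk}$ is a symmetric monoidal 2-functor. The equivalence $\mathrm{Sk}(\mathbb D)\simeq\mathcal A$ from (2) is evaluation. It takes juxtaposition, crossing and full twist to the tensor product, braiding and balancing of $\mathcal A$. ∎

## 4. Descent for spaces of graphs

Let $\Lambda=(\Lambda(c))_c$ be a collection of sets. Define $\mathcal T^\Lambda(\Sigma)$ like $\mathcal T(\Sigma)$, but with each box $e$ labelled by an element of $\Lambda(c_e)$. No relations are imposed.

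In this section all diagrams carry such labels. Spaces of labelled diagrams are covering spaces of the unlabelled ones, so Lemma 3.1 still applies.

**Theorem 4.1.** *Let $\mathcal U$ be a family of open subsets of $\Sigma$ that is closed under pairwise intersection, and such that every finite subset of $\Sigma$ lies in a member. Then*
$$\operatorname{colim}_{U\in\mathcal U}\mathcal T^\Lambda(U)\longrightarrow\mathcal T^\Lambda(\Sigma)$$
*is an equivalence of ∞-categories.*

The proof occupies §§4.1–4.3.

### 4.1 General position

A diagram in $\Sigma\times[a,b]$ *lies over* $U$ if its support is contained in $U\times[a,b]$. A *decomposition* consists of cuts $a=s_0<\dots<s_n=b$ and sets $U_1,\dots,U_n\in\mathcal U$, such that the piece between $s_{i-1}$ and $s_i$ lies over $U_i$. Having a given decomposition is an open condition, even in the $C^1$ topology. It is preserved by shrinking.

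**Lemma 4.2.** *The diagrams that admit a decomposition form a weakly equivalent subspace of $Z(\Sigma;t_0,\dots,t_p)$.*

*Proof.* Put $[a,b]=[t_0,t_p]$. Take a family parametrized by a closed ball $K$ whose members over $\partial K$ are decomposable.

*Step 1: arrange that every graph meets every level in a finite set.* This is automatic in the progressive case, so consider the ribbon case.

Parametrize the strands locally over $K$. This gives a compact set $\mathcal K$ of smooth embeddings $[0,1]\to\Sigma\times[a,b]$, such that each graph in the family is a finite union of vertices and arcs from $\mathcal K$. The set
$$R=\{\gamma(r):\gamma\in\mathcal K,\ (h\gamma)'(r)=0\}$$
is compact. It misses the two ends, by transversality.

Choose a smooth function $\chi$, compactly supported in $\Sigma\times(a,b)$ and equal to $1$ near $R$. Choose an embedding $\iota:\Sigma\times\mathbb R\to\mathbb R^d$. Put
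$$q(y)=\sum_{i=1}^d3^i\cos y_i,\qquad g_\lambda=\lambda^{-3/2}\,\chi\cdot q(\lambda\iota).$$
Then $g_\lambda\to0$ in $C^1$ as $\lambda\to\infty$. So for large $\lambda$ the maps
$$(x,t)\mapsto(x,\,t+ug_\lambda(x,t)),\qquad 0\le u\le1,$$
form an isotopy. By compactness and $C^1$-openness, for large $\lambda$ this isotopy keeps every $t_i$ a cut and keeps the members over $\partial K$ decomposable.

We claim that, for large $\lambda$, no function $(h+g_\lambda)\circ\gamma$ with $\gamma\in\mathcal K$ has a point at which all derivatives of positive order vanish. Its fibres then have no accumulation point, so they are finite.

Suppose instead that there are such points $r_j$, for arcs $\gamma_j$ and parameters $\lambda_j\to\infty$. Pass to a subsequence with
$$\gamma_j\to\gamma,\qquad r_j\to r,\qquad\lambda_j\iota\gamma_j(r_j)\to y\pmod{2\pi\mathbb Z^d}.$$
Put $v=(\iota\gamma)'(r)\ne0$. The vanishing of the first derivatives gives $\gamma(r)\in R$. Hence $\chi=1$ near $\gamma_j(r_j)$ for large $j$.

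For $n\ge2$, multiply the $n$-th derivative at $r_j$ by $\lambda_j^{3/2-n}$ and let $j\to\infty$. The term from $h$ tends to zero, and the chain rule gives
$$\frac{d^n}{ds^n}\Big|_{s=0}q(y+sv)=0.$$
The function $s\mapsto q(y+sv)$ is analytic, so it is affine. It is bounded, so it is constant.

Now let $\omega=\max_i|v_i|>0$. The Fourier coefficient of this function at frequency $\omega$ is a nonempty sum of terms of absolute value $3^i/2$, with distinct indices $i$. The largest term exceeds the sum of the others, so the coefficient is nonzero. This contradiction proves the claim.

*Step 2: shrink.* Let $\Gamma$ be the graph of a member of the new family. Each level set of $\Gamma$ is finite, so it lies over some $U\in\mathcal U$. Since $\Gamma$ is compact, so does the part of $\Gamma$ in a neighbourhood of that level.

By the Lebesgue number lemma and Sard's theorem, there are heights $a=s_0<\dots<s_n=b$ that avoid the vertices, are transverse to the strands, and divide $\Gamma$ into pieces lying over members of $\mathcal U$. After sufficient shrinking, they give a decomposition of the diagram.

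The sets of parameters whose diagram is decomposable after shrinking by $\rho$ are open. They increase as $\rho$ decreases, and they cover $K$. So a single $\rho$ works for the whole family. ∎

### 4.2 A model with cuts

For an open set $U\subset\Sigma$, define a simplicial space
$$N_p(U)=\coprod_{t_0\le\dots\le t_p}Z(U;t_0,\dots,t_p).$$
The real numbers $t_i$ are discrete indices, and repetitions impose no further condition. When $t_0=t_p$, the summand is $\mathrm{Mark}(U)$. Simplicial operators forget or repeat cuts and restrict the diagram.

By Lemma 3.1(1) and (3), $N(U)$ is a Segal space. Put $\mathcal N(U)=\mathrm{ac}\,N(U)$. Its objects are pairs $(t,X)$. Call the morphisms $X\times[t,t']:(t,X)\to(t',X)$ *cylinders*.

**Lemma 4.3.** *Naturally in $U$, the localization of $\mathcal N(U)$ at the cylinders is $\mathcal T^\Lambda(U)$.*

*Proof.* Let $\mathcal N'(U)$ be the following topologically enriched category with objects $(t,X)$. For $s<t$, the morphisms $(s,X)\to(t,Y)$ are the morphisms $X\to Y$ of $\mathcal T^\Lambda(U)$ of length $t-s$. All other morphisms are identities. There are natural functors
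$$\mathcal N(U)\longleftarrow\mathcal N'(U)\longrightarrow\mathcal T^\Lambda(U).$$
They are essentially surjective. By (F2), Lemma 3.1 and §3.3, they are equivalences on the mapping spaces from $(s,X)$ to $(t,Y)$ whenever $s<t$.

Cylinders are homotopic to identities in $\mathcal T^\Lambda(U)$. So composing with a cylinder, on either side, is an equivalence between mapping spaces with strictly increasing times.

Let $\mathcal C$ be $\mathcal N(U)$ or $\mathcal N'(U)$. Consider the presheaf
$$P=\operatorname{colim}_n\mathrm{Map}_{\mathcal C}\big(-,(t+n,Y)\big),$$
with transition maps given by cylinders. It inverts cylinders. It is obtained from the representable presheaf of $(t,Y)$ by a countable composite of maps induced by cylinders. Hence $P$ is the reflection of that representable into the presheaves that invert cylinders. Therefore $P(s,X)$ is the mapping space from $(s,X)$ to $(t,Y)$ in the localization.

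For $s<t$ the colimit defining $P(s,X)$ is constant, so localizing does not change this mapping space. In the localization, every pair of objects is equivalent to a pair with $s<t$. Both displayed functors therefore become equivalences. ∎

Every cylinder in $\Sigma$ lies over some member of $\mathcal U$. By the universal property of localization, Theorem 4.1 thus follows from
$$\operatorname{colim}_{U\in\mathcal U}\mathcal N(U)\simeq\mathcal N(\Sigma).\tag{4.1}$$

### 4.3 Proof of (4.1)

Consider the bisimplicial set $E_{m,p}(U)=\mathrm{Sing}_mN_p(U)$. An element of $E_{m,p}(\Sigma)$ is a sequence $t_0\le\dots\le t_p$ together with a family of diagrams parametrized by $\Delta^m$.

Call such an element *small* if the whole family lies over one member of $\mathcal U$. Call it *decomposable* if one decomposition works for the whole family. When $t_0=t_p$, decomposable means small.

Any common cut of a family can be added to a decomposition. So the small and the decomposable elements form bisimplicial subsets
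$$H\subset G\subset E(\Sigma).$$
We prove three statements.

**(i) $H$ is the homotopy colimit of the $E(U)$.** For each element of $H$, the poset of those $U$ for which it lies in $E(U)$ is nonempty and closed under intersection. It is therefore contractible. This proves the statement in each bidegree.

**(ii) $G_{\bullet,p}\to E_{\bullet,p}(\Sigma)$ is a weak equivalence for each $p$.** On a summand with $t_0<t_p$, apply (F3a) to the cover of the decomposable diagrams indexed by decompositions, and then apply Lemma 4.2. On a summand with $t_0=t_p$, apply (F3a) to the cover of $\mathrm{Mark}(\Sigma)$ by the sets $\mathrm{Mark}(U)$.

**(iii) $\mathrm{ac}(H_{m,\bullet})\to\mathrm{ac}(G_{m,\bullet})$ is an equivalence for each $m$.** Let $T\subset\mathbb R$ be finite. Let $H^T\subset H_{m,\bullet}$ consist of the simplices whose times lie in $T$. Let $G^T\subset G_{m,\bullet}$ consist of the simplices whose times lie in $T$ and which have a decomposition with all cuts in $T$. These are simplicial subsets, and their filtered unions are $H_{m,\bullet}$ and $G_{m,\bullet}$. It suffices to treat $H^T\subset G^T$.

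Define the *span* of a simplex to be $|T\cap[t_0,t_p]|$. Let $G^{T,d}$ be the union of $H^T$ and the simplices of $G^T$ of span at most $d$. Then $G^{T,2}=H^T$, and $G^{T,d}=G^T$ for large $d$.

A simplex is small exactly when its long edge, from $t_0$ to $t_p$, is small. Let $\sigma$ be an edge of $G^T$ of span $d$ that is not small. List all its common cuts in $T$, including its ends, as $u_0<\dots<u_n$. Since $\sigma$ is decomposable but not small, $n\ge2$.

These cuts define a map $\Delta^n\to G^{T,d}$. The simplices of $\Delta^n$ that contain both vertices $0$ and $n$ map bijectively to the simplices of $G^T$ with long edge $\sigma$. The remaining simplices form $\partial_0\Delta^n\cup\partial_n\Delta^n$, and their images have smaller span.

Hence $G^{T,d-1}\subset G^{T,d}$ is a pushout of a coproduct, indexed by the edges $\sigma$, of inclusions
$$\partial_0\Delta^n\cup\partial_n\Delta^n\subset\Delta^n,\qquad n\ge2.$$
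The functor $\mathrm{ac}$ sends each of these to the equivalence $[n-1]\amalg_{[n-2]}[n-1]\to[n]$. This proves (iii).

Since $\mathrm{ac}$ preserves colimits, taking the colimit over $m$ in (iii) gives $\mathrm{ac}\,H\simeq\mathrm{ac}\,G$. Together with (i) and (ii),
$$\operatorname{colim}_U\mathcal N(U)\simeq\mathrm{ac}\,H\simeq\mathrm{ac}\,G\simeq\mathcal N(\Sigma).$$
This proves (4.1) and Theorem 4.1. ∎

## 5. Proof of Theorem A

For a collection $V$, let $\mathcal T(U)[V]$ be the enriched category with Hom objects $\mathcal T(U)(X,Y)[V]$. Consider the map in $\mathrm{dgCat}$
$$\operatorname{colim}_{U\in\mathcal U_{\rm cvx}}\mathcal T(U)[V]\longrightarrow\mathcal T(\Sigma)[V].\tag{5.1}$$

Suppose first that $V$ is a collection of vector spaces, and choose bases $\Lambda$. Then $\mathcal T(U)[V]$ is obtained from $\mathcal T^\Lambda(U)$ by taking chains on mapping spaces. So (5.1) is an equivalence, by Theorem 4.1 and (F1).

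For general $V$, (F1) gives $\mathcal T(U)[V]\simeq\operatorname{colim}_m\mathcal T(U)[V_m]$, naturally in $U$. Colimits commute, so (5.1) is again an equivalence. Finally, $\mathrm{dSk}(U)\simeq\operatorname{colim}_q\mathcal T(U)[F^qA]$, and therefore
$$\operatorname{colim}_{U\in\mathcal U_{\rm cvx}}\mathrm{dSk}(U)\simeq\mathrm{dSk}(\Sigma).$$

By Lemmas 3.2 and 2.1, the left side is $\int_\Sigma\mathcal A$. By the same lemmas, it does not change when $\mathcal U_{\rm cvx}$ is enlarged to the poset of all multidiscs. The comparison map from that larger colimit involves no choices, so it is natural for embeddings. It is compatible with disjoint unions by Lemma 3.2(1). This proves part (1) in both the ribbon and the progressive case.

Applying $H_0$ gives part (2). ∎

By (F1) we also obtain
$$\int_\Sigma\widehat{\mathcal A}\simeq\widehat{\mathrm{Sk}(\Sigma)},\qquad\int_\Sigma D(\mathcal A)\simeq D(\mathrm{dSk}(\Sigma)).\tag{5.2}$$

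## 6. Localizations: Theorems B and C

In this section we work either with presentable linear categories or with stable presentable $k$-linear ∞-categories.

A *localization* is a colimit-preserving functor with a fully faithful right adjoint. Let $W$ be the class of morphisms that it inverts. Then it is the universal colimit-preserving functor inverting $W$, and its right adjoint identifies the target with the $W$-local objects.

For connected $\Sigma$, fix the interior $U_0$ of an embedded closed disc. For a disc algebra $\mathcal B$, let $j:\mathcal B\to\int_\Sigma\mathcal B$ be the induced functor, and let $j^*$ be its right adjoint. Under (5.2), $j^*$ is restriction of presheaves.

**Lemma 6.1.** *Let $\mathcal B\to\mathcal E$ be a map of disc algebras that is a localization, and let $W$ be the class it inverts. For connected $\Sigma$, the functor $\int_\Sigma\mathcal B\to\int_\Sigma\mathcal E$ is the localization at $j(W)$. Its local objects are the $N$ for which $j^*N$ is $W$-local.*

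*Proof.* By the universal property of the tensor product, $\mathcal B^{\otimes n}\to\mathcal E^{\otimes n}$ is the localization at the maps $b_1\boxtimes\dots\boxtimes w\boxtimes\dots\boxtimes b_n$ with $w\in W$. By the universal property of colimits, $\int_\Sigma\mathcal B\to\int_\Sigma\mathcal E$ is the localization at their images under all embeddings of multidiscs.

Since $\Sigma$ is connected, each such embedding is isotopic to one that lands in $U_0$. So these images are equivalent to the maps $j(b_1\otimes\dots\otimes w\otimes\dots\otimes b_n)$. They lie in $j(W)$ because $\mathcal B\to\mathcal E$ is monoidal. The last assertion follows by adjunction. ∎

**Proof of Theorem B.** A presentable category has a small dense full subcategory, and any larger full subcategory is also dense. Adding the unit and closing under tensor products gives a suitable $\mathcal A$.

Density says that the restricted Yoneda functor $\mathcal E\to\widehat{\mathcal A}$ is fully faithful. Its left adjoint is thus a localization. It is balanced braided by the universal property of Day convolution. Apply Lemma 6.1 and (5.2). ∎

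From now on $\mathcal A$ is ribbon, and we use all ribbon graphs. The next lemma reduces closed surfaces to open ones.

**Lemma 6.2.** *Let $X,Y$ be markings of $U_0$. Let $J$ range over the nonempty finite subsets of $\Sigma\setminus\overline{U_0}$, ordered by reverse inclusion. Then*
$$\operatorname{colim}_J\mathrm{dSk}(\Sigma\setminus J)(X,Y)\simeq\mathrm{dSk}(\Sigma)(X,Y).$$

*Proof.* As in §5, it suffices to prove this for the spaces $\mathcal T^\Lambda(-)(X,Y)$. By (F3b), the colimit is the subspace of diagrams whose support misses $\{x\}\times\mathbb R$ for some $x\notin\overline{U_0}$.

This subspace is open and preserved by shrinking. The projection of a graph to $\Sigma$ has measure zero, so every diagram enters the subspace after sufficient shrinking. The compactness argument in Step 2 of Lemma 4.2 shows that its inclusion is a weak equivalence. ∎

**Proof of Theorem C.** We prove the derived and underived statements together. Let $(\mathcal P,\mathcal S)$ denote either $(D,\mathrm{dSk}_{\mathcal A})$ or $(\widehat{(-)},\mathrm{Sk}_{\mathcal A})$. Let $\mathcal S_{\mathcal I}\subset\mathcal S$ be the full subcategory of admissible objects.

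*The disc algebra.* Restriction $r:\mathcal P(\mathcal A)\to\mathcal P(\mathcal I)$ is a localization. It inverts the class $W$ of maps that are equivalences at every object of $\mathcal I$. For $a\in\mathcal A$ and $P\in\mathcal I$, duality gives
$$(a\otimes N)(P)\simeq N(a^*\otimes P).$$
So $W$ is stable under tensoring with objects of $\mathcal A$. These generate $\mathcal P(\mathcal A)$, so $W$ is stable under tensoring with every object.

The disc algebra structure therefore descends uniquely along $r$ (compare [HA, Proposition 2.2.1.9]). In the underived case it is the structure used in [BH]: embeddings act by the skein bimodules restricted to admissible objects.

*Claim: for connected $\Sigma$, the functor $j^*j$ preserves $W$.*

First suppose that $\Sigma$ is not closed. Inserting discs through a boundary interval makes $\int_\Sigma\mathcal P(\mathcal A)$ a $\mathcal P(\mathcal A)$-module, with $j(N)\simeq N\triangleright j(1)$. The canonical map
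$$N\otimes j^*M\to j^*(N\triangleright M)$$
is an equivalence for dualizable $N$, by adjunction. Both sides preserve colimits in $N$, so it is an equivalence for all $N$. Hence
$$j^*j(N)\simeq N\otimes j^*j(1),\tag{6.1}$$
and this functor preserves $W$.

Now suppose that $\Sigma$ is closed. The functor $j^*j$ preserves colimits and is given by the bimodule $\mathcal S(\Sigma)(X,Y)$, with $X,Y$ in $U_0$. Lemma 6.2, or its $H_0$, expresses it as the colimit of the corresponding functors for the surfaces $\Sigma\setminus J$. These preserve $W$, and $W$ is closed under colimits. This proves the claim.

*Comparison of localizations.* Let $\Sigma$ be connected. Every marking is isomorphic to one in $U_0$, so $j^*$ is conservative. Tensor ideals are closed under duals, so every admissible marking is isomorphic to a single point of $U_0$ labelled in $\mathcal I$. Hence the localization given by restriction,
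$$r_\Sigma:\mathcal P(\mathcal S(\Sigma))\to\mathcal P(\mathcal S_{\mathcal I}(\Sigma)),$$
inverts exactly the class $W_\Sigma=(j^*)^{-1}(W)$.

The claim gives $j(W)\subset W_\Sigma$. Conversely, let $w\in W_\Sigma$. Since $j^*$ is conservative and preserves colimits, $w$ is the colimit of its monadic resolution $(jj^*)^{\bullet+1}w$. By the claim, every term of that resolution lies in $j(W)$.

So a colimit-preserving functor inverts $j(W)$ if and only if it inverts $W_\Sigma$. Lemma 6.1 and (5.2) now give
$$\int_\Sigma\mathcal P(\mathcal I)\simeq\mathcal P(\mathcal S_{\mathcal I}(\Sigma)),$$
and this equivalence identifies $\int_\Sigma r$ with $r_\Sigma$. Taking tensor products over components extends it to all surfaces.

Finally, $\int_\Sigma r$ is natural in $\Sigma$. So an embedding $\kappa:\Sigma\to\Sigma'$ sends the representable presheaf of an admissible $X$ to the restriction of $\mathcal S(\Sigma')(-,\kappa X)$, naturally in $X$. This is the stated bimodule. ∎

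## 7. Proof of Theorem D

**Part (1).** We may assume that $\Sigma$ is connected. We adapt the handle computation of [BBJ].

Let $\mathcal B=D(\mathcal A)$, let $\mu:\mathcal B\otimes\mathcal B\to\mathcal B$ be the tensor product, and let $\mu^*$ be its right adjoint. The functor $\mu^*$ is restriction of presheaves, so $\mu^*(1)$ is the presheaf $(a,b)\mapsto\mathrm{Hom}_{\mathcal A}(a\otimes b,1)$. Put $\mathcal L=\mu\mu^*(1)$.

The surface $\Sigma$ is obtained from a disc by attaching some number $n$ of 1-handles. We show by induction that $j^*j(1)\simeq\mathcal L^{\otimes n}$. The case $n=0$ is clear.

Attach one more handle to obtain $\Sigma'$, and put $\mathcal B^e=\mathcal B\otimes\mathcal B^{\rm rev}$. Excision gives
$$\int_{\Sigma'}\mathcal B\simeq\Big(\int_\Sigma\mathcal B\Big)\otimes_{\mathcal B^e}\mathcal B,$$
and the inclusion $\Sigma\subset\Sigma'$ induces $i=\mathrm{id}\otimes\mu$. By the argument used for (6.1), $\mu^*$ is a colimit-preserving $\mathcal B^e$-module functor. So the right adjoint of $i$ is $i^*=\mathrm{id}\otimes\mu^*$, and
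$$i^*i(N)\simeq N\triangleleft\mu^*(1).$$

The functor $j(1)\triangleleft-$ is induced by an embedding of two discs in the connected surface $\Sigma$. It is therefore equivalent to $j\mu$. Using (6.1),
$$j^*i^*ij(1)\simeq j^*j(\mathcal L)\simeq\mathcal L\otimes j^*j(1).$$
This completes the induction. For $P,P'\in\mathcal I$ we conclude that
$$\mathrm{dSk}_{\mathcal I}(\Sigma)(P,P')\simeq\big(rP'\otimes(r\mathcal L)^{\otimes n}\big)(P).$$

The heart of $D(\mathcal I)$ is $\mathrm{Ind}\,\mathcal A$. Its objects are filtered colimits of objects $r(a)$ with $a\in\mathcal A$. Since $r(a)\otimes r(b)\simeq r(a\otimes b)$, the heart is closed under tensor products. It remains to show that $r\mathcal L$ lies in the heart.

Since $r$ is monoidal, $r\mathcal L$ is the image of $(r\otimes r)\mu^*(1)$ under the tensor product of $D(\mathcal I)$. The object $(r\otimes r)\mu^*(1)$ is a presheaf of finite length on $\mathcal I\otimes\mathcal I$, concentrated in degree zero. Since $k$ is algebraically closed, its composition factors have the form $r(S)\boxtimes r(S')$ with $S,S'$ simple. Thus $r\mathcal L$ is a finite iterated extension of objects $r(S\otimes S')$, and it lies in the heart.

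**Part (2).** Let $G=\alpha_p$, so that $\mathcal O(G)=k[x]/(x^p)$. Give $\mathrm{Rep}(G)$ its symmetric braiding and trivial twist. Then $\mathcal D=D(\mathcal I)$ is the derived category of all $G$-modules. It is a commutative algebra, so $\int_{S^2}\mathcal D$ is the tensor $S^2\otimes\mathcal D$ in commutative algebras [AF, Proposition 5.1].

The multiplication $\mathcal D\otimes\mathcal D\to\mathcal D$ is restriction along the diagonal $G\to G\times G$. Its right adjoint is induction, which is conservative, preserves colimits, and satisfies the projection formula. Hence $\mathcal D\simeq\mathrm{Mod}_{\mathcal O(G)}(\mathcal D\otimes\mathcal D)$.

Base change gives $S^1\otimes\mathcal D\simeq\mathrm{Mod}_{\mathcal O(G)}(\mathcal D)$. Here $G$ acts on $\mathcal O(G)$ by conjugation, hence trivially. The map $S^1\to\mathrm{pt}$ corresponds to the counit $\mathcal O(G)\to k$. Since $S^2=\mathrm{pt}\amalg_{S^1}\mathrm{pt}$,
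$$\int_{S^2}\mathcal D\simeq\mathrm{Mod}_{\,k\otimes^{\mathbb L}_{\mathcal O(G)}k}(\mathcal D),$$
and $j$ is the free module functor. By Theorem C,
$$H_i\,\mathrm{dSk}_{\mathcal I}(S^2)(P,P')\cong\mathrm{Hom}_G(P,P')\otimes\mathrm{Tor}_i^{k[x]/(x^p)}(k,k).$$
Each of these Tor groups is one-dimensional. ∎
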